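\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{observation}[proposition]{Observation}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\p}[1]{(\textup{#1})}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\hf}{\tfrac12}
\newcommand{\Fo}{F_{\mathrm{odd}}}
\newcommand{\Fe}{F_{\mathrm{even}}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Pattern functions, variance, and the 182 Mahonian $3$-functions}
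\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Mahonian permutation statistics that are real linear combinations of vincular patterns of length at most three. This completes a classification that Babson and Steingr\'imsson began in 2000, and that was previously known only under restrictions on the coefficients. There are exactly $182$ such statistics. Of these, $130$ come from a recent search by those authors. The other $52$ form eight symmetry classes, and one of them is the number of inversions, plus the number of consecutive $123$-patterns, minus the number of consecutive $132$-patterns. Our method is to compute the variance of a pattern function from its coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Many permutation statistics have the same distribution as the number of inversions, even though their definitions look unrelated. Such statistics are called \emph{Mahonian}. Babson and Steingr\'imsson \cite{BS00} introduced vincular patterns in order to treat them uniformly, having noticed that most of the known examples are sums of a few pattern counts.

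\begin{definition}
A \emph{$d$-function} is a real linear combination of counts of vincular patterns of length at most $d$. It is \emph{Mahonian} if it has the same distribution on $\symm_n$ as the inversion number, for every $n \ge 1$.
\end{definition}

The central problem of \cite{BS00} is to find all Mahonian $3$-functions. That paper lists fourteen, up to reversal and complementation, three of which were proved to be Mahonian later by Foata and Zeilberger \cite{FZ01}. The argument for completeness took the coefficients to be positive integers, however, and Babson and Steingr\'imsson have recently pointed out that this is a genuine restriction \cite{BS26}. They show that the list is complete for nonnegative real coefficients. For coefficients of either sign, they classify the Mahonian functions in one family, consisting of the descent number plus a combination of patterns of length three with exactly one dash. They find $65$, some of which go back to Foata and Randrianarivony \cite{FR}. Complementation gives another $65$, with ascents in place of descents. To our knowledge, these are the strongest earlier results on the problem.

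We solve the problem with no restriction on the coefficients. There are exactly $182$ Mahonian $3$-functions (Theorem~\ref{thm:main}). The $52$ that are missing from the earlier lists all require contiguous patterns of length three. One of them is
$$\inv + \p{123} - \p{132}.$$

The search in \cite{BS00} is narrowed by computing the mean of a pattern function. This has little force once coefficients can cancel, so we compute the variance as well. For large $n$ it is a cubic polynomial, whose leading coefficient is a positive definite quadratic form in seven of the parameters of the function. That leaves only seven types of functions, and the lower coefficients reduce each type to a short list. We quote the count of $65$ from \cite{BS26}, where it is obtained with a computer. The rest of the argument can be checked by hand.

Section~\ref{sec:background} fixes notation and puts Mahonian $3$-functions into a normal form. In Section~\ref{sec:eight} we present eight statistics and prove that they are Mahonian. Section~\ref{sec:variance} computes the variance and extracts the necessary conditions, Propositions~\ref{prop:types} and~\ref{prop:equations}. We solve those conditions in Section~\ref{sec:classification}, and we close with some open questions.

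\section{Notation and background}\label{sec:background}

We write $\pi \in \symm_n$ in one-line notation, $\pi = \pi_1\cdots\pi_n$. A statistic is evaluated on any word of distinct numbers by passing to the permutation with the same relative order. Set $[n] = 1 + q + \cdots + q^{n-1}$ and $[n]! = [1][2]\cdots[n]$. Then $F$ is Mahonian when $\sum_{\pi \in \symm_n} q^{F(\pi)} = [n]!$ for all $n$. In that case $F$ takes values in $\{0, \ldots, \binom n2\}$ on $\symm_n$, with mean $\frac12\binom n2$ and variance $n(n-1)(2n+5)/72$.

\begin{definition}
A \emph{vincular pattern} is a permutation with dashes between some of its neighboring letters. An \emph{occurrence} in $\pi$ is a subsequence with the same relative order, in which neighboring letters not separated by a dash are adjacent in $\pi$. We call each such adjacency requirement a \emph{bond}. A pattern written in parentheses denotes the function counting its occurrences, and a pattern with no dash is \emph{contiguous}.
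\end{definition}

Occurrences may begin and end anywhere, so our patterns are \emph{open} in the terminology of \cite{BS26}. By a \emph{one-dash pattern} we mean one of the twelve patterns of length three with exactly one dash.

\begin{example}
We have $\des = \p{21}$, $\asc = \p{12}$, $\inv = \p{2-1}$, and
$$\maj = \des + \p{1-32} + \p{2-31} + \p{3-21}.$$
\end{example}

Three commuting involutions preserve the set of Mahonian $3$-functions. The functions $F^{\mathrm r}$ and $F^{\mathrm c}$ evaluate $F$ on the reverse and on the complement of a permutation, and $\overline F = \binom n2 - F$. We call the orbits of the resulting group of order eight \emph{symmetry classes}.

\begin{definition}
A $3$-function is \emph{standard} if it equals $\des$ or $\asc$, plus a real linear combination of one-dash patterns.
\end{definition}

\begin{theorem}[{\cite[Theorem 25]{BS26}}]\label{thm:65}
Exactly $65$ Mahonian functions are equal to $\des$ plus a real linear combination of one-dash patterns.
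\end{theorem}

Complementation exchanges $\des$ and $\asc$, and the two kinds of standard functions differ on $\symm_2$. Thus there are exactly $130$ standard Mahonian functions.

We need a few auxiliary statistics. Let $T = \binom{n-1}{2}$. This is the sum of the six patterns whose only dash follows the first letter, and also of the six whose only dash follows the second letter. Let $I = \inv - \des$ count the nonadjacent inversions. Adjoining a neighboring letter to such an inversion, as in \cite{BS00}, gives
$$I = \p{2-31} + \p{3-21} + \p{3-12} = \p{23-1} + \p{32-1} + \p{31-2}.$$
Next, set
$$\lambda = \p{2-31} - \p{2-13} = n - \pi_n - \des \quad\text{and}\quad \varphi = \p{31-2} - \p{13-2} = \pi_1 - 1 - \des.$$
The first of these evaluations is \cite[Equation (9)]{BS26}, and the second is its reverse complement. Because $\binom n2 = \des + \asc + T$, all three symmetries preserve standard functions.

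\begin{lemma}\label{lem:normal}
Every Mahonian $3$-function can be written uniquely as
\begin{equation}\label{eqn:normal}
\begin{split}
F = \Delta + v_0T + vI &+ \ell\,\p{1-32} + m\,\p{2-31} + h\,\p{3-21} + t\lambda\\
&+ \ell'\p{32-1} + m'\p{31-2} + h'\p{21-3} + s\varphi + \kappa,
\end{split}
\end{equation}
where $\Delta \in \{\des, \asc\}$ and $\kappa$ is a combination of contiguous patterns of length three. All coefficients are integers, those of $\kappa$ sum to zero, and
\begin{equation}\label{eqn:mean}
6v_0 + 3v + \ell + m + h + \ell' + m' + h' = 3.
\end{equation}
The function $F$ is standard if and only if $\kappa = 0$.
\end{lemma}

\begin{proof}
Start with any expression for $F$. Fix $\tau \in \symm_3$, and inflate its letters into increasing runs of lengths $kx_1$, $kx_2$, and $kx_3$. On the resulting permutation, $F$ equals $k^3$ times a cubic form in the $x_i$, plus $O(k^2)$. The coefficient of $x_1x_2x_3$ in this form is the coefficient in $F$ of the pattern $\tau$ with two dashes. Since $F = O(n^2)$, that coefficient is zero.

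The pattern $\p{1}$ does not appear, because $F(1) = 0$. We replace $\p{2-1}$ by $\des + I$, and $\p{1-2}$ by $\asc + T - I$. Then $\{F(12), F(21)\} = \{0,1\}$ shows that the patterns of length two contribute $\des$ or $\asc$. The formulas for $\lambda$, $\varphi$, $I$, and $T$ eliminate the six one-dash patterns whose bond is an ascent. This gives the form \eqref{eqn:normal}.

For $\pi \in \symm_4$, the integer
\begin{equation}\label{eqn:second difference}
F(\pi) - F(\pi_1\pi_2\pi_3) - F(\pi_2\pi_3\pi_4) + F(\pi_2\pi_3)
\end{equation}
is the contribution of the two occurrences $\pi_1$-$\pi_3\pi_4$ and $\pi_1\pi_2$-$\pi_4$. For $\pi = 1234$ it is $v_0$. For
$$\pi = 1243,\ 2134,\ 1423,\ 2314,\ 3412,\ 3421,\ 4312,\ 2341,\ 4123,$$
it exceeds $v_0$ by
$$\ell,\ \ h',\ \ -s,\ \ -t,\ \ v,\ \ v+h,\ \ v+\ell',\ \ v+m+t,\ \ v+m'+s,$$
respectively. So these ten coefficients are integers determined by $F$, and the values on $\symm_3$ show the same for $\kappa$. Uniqueness implies the last claim of the lemma. Finally, a one-dash pattern has mean $T/6$, and a contiguous pattern of length three has mean $(n-2)/6$. Comparing with the Mahonian mean $(n-1+T)/2$ gives the two linear conditions.
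\end{proof}

From now on, $\delta = 1$ if $\Delta = \des$, and $\delta = -1$ if $\Delta = \asc$.

\section{Eight Mahonian statistics}\label{sec:eight}

For $n \ge 2$, let $\first(\pi) = \sgn(\pi_1 - \pi_2)$ and $\last(\pi) = \sgn(\pi_{n-1} - \pi_n)$. Both are zero when $n = 1$. These are $3$-functions:
\begin{align*}
\first &= \des - \asc - \p{132} - \p{231} - \p{321} + \p{123} + \p{213} + \p{312},\\
\last &= \des - \asc - \p{213} - \p{312} - \p{321} + \p{123} + \p{132} + \p{231}.
\end{align*}

\begin{definition}\label{defn:eight}
Set
\begin{align*}
F_1 &= \inv - \first,\\
F_2 &= \inv + \p{123} - \p{132},\\
F_3 &= \inv - \first + \p{123} - \p{132},\\
F_4 &= \inv + \asc - \des - 2\varphi + \p{123} - \p{132},\\
F_5 &= \maj - \lambda - \first,\\
F_6 &= \maj + \asc - \des - 2\lambda + \last,\\
F_7 &= \asc + \p{1-32} + 2\p{2-13} + \last,\\
F_8 &= \des + \p{3-21} + \p{2-31} + \p{2-13} - \first.
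\end{align*}
\end{definition}

We handle three of these by marking occurrences, as in the cluster method of Goulden and Jackson \cite{GJ}.

\begin{lemma}\label{lem:involution}
Let $G$ be a statistic that increases by exactly $1$ whenever $\pi_i < \pi_{i+1} < \pi_{i+2}$ and the letters $\pi_{i+1}$ and $\pi_{i+2}$ are exchanged. Then $G + \p{123} - \p{132}$ has the same distribution as $G$.
\end{lemma}

\begin{proof}
Let $y_i(\pi)$ be $q-1$ if $\pi_i\pi_{i+1}\pi_{i+2}$ has pattern $123$, let it be $q^{-1}-1$ if the pattern is $132$, and let it be $0$ otherwise. The generating function of $G + \p{123} - \p{132}$ is
$$\sum_\pi q^{G(\pi)}\prod_i \big(1 + y_i(\pi)\big) = \sum_{J \subseteq \{1,\ldots,n-2\}}\ \sum_\pi q^{G(\pi)} \prod_{j \in J} y_j(\pi).$$
Fix $J \neq \emptyset$, with largest element $i$. A nonzero term has $\pi_i < \pi_{i+1}$ and $\pi_i < \pi_{i+2}$. Among permutations with that property, exchange $\pi_{i+1}$ and $\pi_{i+2}$. This does not change $y_j$ for $j \le i-2$. It does not change $y_{i-1}$ either, since that factor is $q-1$ if $\pi_{i-1} < \pi_i$ and is $0$ otherwise. The paired terms cancel, because $(q-1) + q(q^{-1}-1) = 0$. Only $J = \emptyset$ remains.
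\end{proof}

\begin{theorem}\label{thm:eight}
The statistics $F_1, \ldots, F_8$ are Mahonian.
\end{theorem}

\begin{proof}
The statistic $F_1$ counts inversions after the first two letters have been exchanged, so it is Mahonian. So is
$$\inv + \asc - \des - 2\varphi = \inv(\pi_2\cdots\pi_n) + (n - \pi_1).$$
The exchange in Lemma~\ref{lem:involution} changes neither $\pi_1$ nor $\first(\pi)$. Hence the lemma applies to these two statistics and to $\inv$, which settles $F_2$, $F_3$, and $F_4$.

For $5 \le k \le 8$, let $G_k$ be $F_k$ without its term $-\first$ or $+\last$. Encode $\pi$ by the numbers $\rho_i = \#\{j < i : \pi_j < \pi_i\}$, which range independently over $\{0, \ldots, i-1\}$. Write $a = \rho_i$ and $b = \rho_{i+1}$. If $b \le a$, then $i$ is a descent, and the numbers of earlier letters below, between, and above its two letters are $b$, $a-b$, and $i-1-a$. If $b > a$, then $i$ is an ascent, with $b-a-1$ earlier letters between its two letters. Therefore $G_k$ is the sum, over $1 \le i < n$, of the following contributions.
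$$\begin{array}{c|cccc}
 & G_5 & G_6 & G_7 & G_8\\ \hline
b \le a & i-a+b & i-1-2a+2b & b & i-b\\
b > a & b-a-1 & 2b-2a-1 & 2b-2a-1 & b-a-1
\end{array}$$

Consider $G_5$ and $G_8$. For fixed $a$, the contribution runs once through $\{0, \ldots, i\}$ as $b$ does, so both are Mahonian. Subtracting $\first$ only exchanges the two values of the contribution for $i = 1$. Thus $F_5$ and $F_8$ are Mahonian as well.

Now let $G$ be $G_6$ or $G_7$. We claim that the permutations in $\symm_i$ with $\rho_i = a$ have generating function $q^a[i-1]!$ with respect to $G$. This is clear for $i = 1$. Assume it for $i$, and consider the permutations in $\symm_{i+1}$ with $\rho_{i+1} = b$. Summing over $a$, those ending in a descent and those ending in an ascent contribute
$$[i-1]!\sum_{j=b}^{i-1} q^{b+j} \quad\text{and}\quad [i-1]!\sum_{j=0}^{b-1} q^{b+j},$$
respectively. The total is $q^b[i]!$, which proves the claim and shows that $G$ is Mahonian.

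Summing over $b$ instead, the permutations ending in a descent contribute
$$X = [i-1]!\sum_{0 \le b \le j \le i-1} q^{b+j},$$
and those ending in an ascent contribute $qX$. Adding $\last$ turns these into $qX$ and $X$, so the distribution is unchanged.
\end{proof}

\section{Variance via pattern coefficients}\label{sec:variance}

Throughout this section, $F$ is a Mahonian function in the form \eqref{eqn:normal}, and $\pi \in \symm_n$ is uniformly random. We first separate $F$ into the parts that are negated and preserved by complementation.

For a function $f$ on $\symm_3$, define its \emph{sums} and \emph{differences} by
\begin{align*}
\sigma_1 &= f(231) + f(213), & \sigma_2 &= f(321) + f(123), & \sigma_3 &= f(312) + f(132),\\
d_1 &= f(231) - f(213), & d_2 &= f(321) - f(123), & d_3 &= f(312) - f(132).
\end{align*}
Let $S_{ij} = \sgn(\pi_i - \pi_j)$, and let $M_k$ be the indicator that the $k$th of three letters is their median.

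\begin{observation}\label{obs:three letters}
If $f$ has mean $f_0$, then
$$f = f_0 + \hf(\omega_{12}S_{12} + \omega_{23}S_{23} + \omega_{13}S_{13}) + \mu_1M_1 + \mu_2M_2 + \mu_3M_3,$$
with \emph{sign weights} $(\omega_{12}, \omega_{23}, \omega_{13}) = \hf(d_2-d_1,\ d_2-d_3,\ d_1+d_3)$ and \emph{median weights} $\mu_k = \hf\sigma_k - f_0$. The median weights sum to zero.
\end{observation}

Introduce the integers
$$E = \ell + h, \qquad K = \ell - h, \qquad B = 2m - \ell - h,$$
their primed counterparts, and $U = 2v - K + K'$. Also set
$$u = \frac U2, \qquad e = \frac E2, \qquad e' = \frac{E'}2, \qquad \tilde s = s + \frac{m'-\ell'}2, \qquad \tilde t = t + \frac{m-h}2.$$
Let the restriction of $\kappa$ to $\symm_3$ have sign weights $(p_1, p_2, r)$ and median weights $(c_1, c_2, c_3)$.

Apply Observation~\ref{obs:three letters} at each triple of positions. We find that $F$ is its mean plus $\Fo + \Fe$, where $\Fo = \hf\sum_{i<j}\omega_{ij}S_{ij}$ with
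\begin{equation}\label{eqn:weights}
\begin{split}
\omega_{ij} &= u + \tilde s\,\mathbf 1_{i=1} + \tilde t\,\mathbf 1_{j=n} + r\,\mathbf 1_{j=i+2} \qquad (j > i+1),\\
\omega_{i,i+1} &= \delta + e(i-1) + e'(n-1-i) + (p_1 - \tilde t)\mathbf 1_{i<n-1} + (p_2 - \tilde s)\mathbf 1_{i>1}.
\end{split}
\end{equation}
The function $\Fe$ is a sum of median terms. The triples $(i,j,j+1)$ carry weights $\mu$, the triples $(i,i+1,j)$ carry weights $\mu'$, and the contiguous triples additionally carry $(c_1,c_2,c_3)$. Here
$$\mu_1 = B/6, \qquad \mu_3 - \mu_2 = K/2, \qquad \mu_3' = B'/6, \qquad \mu_2' - \mu_1' = K'/2.$$
Complementation negates $\Fo$ and preserves $\Fe$, so $\Var F = \Var\Fo + \Var\Fe$. We compute both terms by conditioning on shared letters, following Hoeffding \cite{Hoeffding}.

\begin{lemma}\label{lem:covariance}
Let $\nu_i = \sum_{j>i}\omega_{ij} - \sum_{j<i}\omega_{ji}$. Then
\begin{equation}\label{eqn:odd variance}
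12\Var\Fo = \sum_{i<j}\omega_{ij}^2 + \sum_i \nu_i^2.
\end{equation}
Let two median terms have weights $y_k$ and $y_k'$ at their common positions. According as they share one, two, or three positions, their covariance is
\begin{equation}\label{eqn:median covariances}
\frac{y_1y_1'}{20}, \qquad \frac{2y_1y_1' + 2y_2y_2' + y_1y_2' + y_2y_1'}{12}, \qquad \frac{y_1y_1' + y_2y_2' + y_3y_3'}{3}.
\end{equation}
Let $W_i$ be the total median weight at position $i$, and let $W_{ij}$ be the part coming from triples that contain $j$. Then
\begin{equation}\label{eqn:even variance}
60\Var\Fe = 3\sum_i W_i^2 + \sum_{i<j}\Big(6(W_{ij}+W_{ji})^2 + (W_{ji}-W_{ij})^2\Big) + 8Z,
\end{equation}
where $Z$ is the sum, over all triples, of the squared length of the total weight vector on that triple.
\end{lemma}

\begin{proof}
Generate $\pi$ from independent uniform points of $[0,1]$. Terms on disjoint sets of positions are independent. Each $S_{ij}$ has variance $1$, and $S_{ij}$ and $S_{ik}$ have covariance $1/3$ for $j \neq k$. This gives \eqref{eqn:odd variance}.

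Given one of its points $\xi$, a median term has conditional mean $y_1(3\xi(1-\xi) - \hf)$, and the second factor has mean square $1/20$. Given two of its points, say with the first one smaller, the conditional mean is $y_1(X_1-X_2) + y_2(X_3-X_2)$. Here $X_1, X_2, X_3$ are the three spacings, whose squares have mean $1/6$ and whose pairwise products have mean $1/12$. Together with the evident case of three shared points, this proves \eqref{eqn:median covariances}.

Now expand the right side of \eqref{eqn:even variance} bilinearly. A pair of terms receives $60$ times the covariance in \eqref{eqn:median covariances}. For three shared positions, this uses the fact that the weights sum to zero.
\end{proof}

We next evaluate \eqref{eqn:odd variance} for $n \ge 4$. Put $N = n-2$ and
$$\alpha = u + e' + \tilde s, \qquad \beta = u + e + \tilde t, \qquad x = p_1 + r, \qquad z = p_2 + r.$$
From \eqref{eqn:weights} we obtain $\nu_1 = \alpha N + \delta + x$ and $\nu_n = -(\beta N + \delta + z)$, while
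$$\nu_i = u(n+1-2i) + \beta - \alpha + z\,\mathbf 1_{i=2} - x\,\mathbf 1_{i=n-1} \qquad (1 < i < n).$$
Abbreviate $P_1 = p_1 - \tilde t$, $P_2 = p_2 - \tilde s$, and $P = \delta + P_1 + P_2$. Then
\begin{align}
\sum_i\nu_i^2 &= (\alpha N + \delta + x)^2 + (\beta N + \delta + z)^2 + \tfrac13u^2(N^3-N) + (\beta-\alpha)^2N\notag\\
&\qquad + 2u(N-1)(x+z) + 2(\beta-\alpha)(z-x) + x^2 + z^2,\label{eqn:nets}\\
\sum_i\omega_{i,i+1}^2 &= (N+1)\big(\hf(e+e')N + P\big)^2 + \tfrac1{12}(e-e')^2N(N+1)(N+2)\notag\\
&\qquad - 2P_1(eN+P) - 2P_2(e'N+P) + P_1^2 + P_2^2,\label{eqn:adjacent}\\
\sum_{j>i+1}\omega_{ij}^2 &= \hf u^2N(N+1) + N\big(2u(\tilde s + \tilde t + r) + \tilde s^2 + \tilde t^2 + r^2\big) + 2(\tilde s\tilde t + r\tilde s + r\tilde t).\label{eqn:nonadjacent}
\end{align}

The leading coefficient of the variance already limits $F$ to a few types.

\begin{proposition}\label{prop:types}
Some function in the symmetry class of $F$ has $v_0 = 0$ and has $(v;\ell,m,h;\ell',m',h')$ as in one of the rows of Table~\ref{table:types}.
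\end{proposition}

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.2}
$\begin{array}{c|ccc|ccccc|c|c}
\text{type} & v & \ell,m,h & \ell',m',h' & u & e & e' & \alpha & \beta & \text{sums of } F-\kappa & C\\ \hline
\text{I} & 1 & 0,0,0 & 0,0,0 & 1 & 0 & 0 & s+1 & t+1 & 3,3,3 & 2\\
\text{II} & 0 & 1,1,1 & 0,0,0 & 0 & 1 & 0 & s & t+1 & 3,3,3 & 3\\
\text{III} & 0 & 1,1,0 & 1,0,0 & 0 & \hf & \hf & s & t+1 & 3,3,3 & 3\\
\text{IV} & 0 & 1,0,0 & 1,1,0 & 0 & \hf & \hf & s+\hf & t+\hf & 2,3,4 & 5/2\\
\text{V} & 0 & 0,2,0 & 0,1,0 & 0 & 0 & 0 & s+\hf & t+1 & 4,2,3 & 5/4\\
\text{VI} & 0 & 1,2,0 & 0,0,0 & -\hf & \hf & 0 & s-\hf & t+1 & 4,2,3 & 3/2\\
\text{VII} & 0 & 0,2,1 & 0,0,0 & \hf & \hf & 0 & s+\hf & t+\tfrac32 & 4,3,2 & 3/2
\end{array}$
\medskip
\caption{The seven types. The sums are taken on $\symm_3$, and the constant $C$ is used in Proposition~\ref{prop:equations}.}\label{table:types}
\end{table}

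\begin{proof}
Let $Q(X,Y) = X^2 + XY + Y^2$. Note that $Q(X,Y) \equiv (X-Y)^2 \pmod 3$, so $Q$ never equals $5$ on integers. By \eqref{eqn:nets}--\eqref{eqn:nonadjacent},
$$12\Var\Fo = \tfrac1{12}\big(U^2 + Q(E,E')\big)n^3 + O(n^2).$$
In \eqref{eqn:even variance} we have, up to bounded errors, $W_i = (n-2i)(B-B')/6$ and
$$W_{i,i+1} + W_{i+1,i} = -\tfrac16\big(iB + (n-i)B'\big), \qquad W_{i+1,i} - W_{i,i+1} = \hf\big(iK + (n-i)K'\big).$$
The remaining terms contribute $O(n^2)$. Hence
$$60\Var\Fe = \tfrac1{12}\big(B^2 + B'^2 + Q(K,K')\big)n^3 + O(n^2).$$
The Mahonian variance is $n^3/36 + O(n^2)$, and so
\begin{equation}\label{eqn:twenty}
5U^2 + 5Q(E,E') + Q(K,K') + B^2 + B'^2 = 20.
\end{equation}

On the identity permutation, $F = v_0\binom n2 + O(n)$. Thus $v_0 \in \{0,1\}$, and by passing to $\overline F$ we may assume that $v_0 = 0$. On the decreasing permutation, $F = \hf\Omega\binom n2 + O(n)$, where $\Omega = 2(v+h+\ell') = U + E + E'$. Thus $\Omega \in \{0,2\}$. Equation~\eqref{eqn:mean} becomes
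\begin{equation}\label{eqn:mean again}
3(K-K') + B + B' = 6 - 3\Omega.
\end{equation}
In particular, $3$ divides $B+B'$. The following symmetries keep $v_0 = 0$.
\begin{itemize}
\item Passing to $F^{\mathrm{rc}}$ fixes $U$ and exchanges $(E,K,B)$ with $(E',-K',B')$.
\item If $\Omega = 0$, passing to $F^{\mathrm c}$ negates $U,E,E'$ and fixes $K,K',B,B'$.
\item If $\Omega = 2$, passing to $\overline F^{\mathrm c}$ fixes $U,E,E'$ and negates $K,K',B,B'$.
\end{itemize}
Modulo $2$ we have $E \equiv K \equiv B$, $E' \equiv K' \equiv B'$, and $U \equiv K + K'$.

Suppose first that all seven integers are even. If $U$, $E$, or $E'$ is nonzero, then one of the first two terms of \eqref{eqn:twenty} is $20$ and every other term is zero. Then $\Omega = 2$, which gives type I or II. Otherwise $\Omega = 0$, and $(B,B')$ is $(0,0)$, $\pm(2,-2)$, $\pm(4,2)$, or $\pm(2,4)$. The first option needs $Q(K/2,K'/2) = 5$. The second needs $Q(K/2,K'/2) = 3$ with $K/2 - K'/2 = 1$. Both are impossible modulo $3$. So $K = K' = 0$ and $B + B' = 6$, which gives type V.

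Suppose next that exactly one of $E$ and $E'$ is odd, say $E$. Then \eqref{eqn:twenty} forces $U = \pm1$ and $(E,E') = (\pm1,0)$, and $(B,B')$ is $\pm(1,2)$ or $\pm(3,0)$. The first option needs $Q(K,K') = 5$. So $(B,B') = (\pm3,0)$ and $(K,K') = (\pm1,0)$. If $\Omega = 0$, then $U = -E$ and $(K,B) = (1,3)$, which gives type VI. If $\Omega = 2$, then $U = E = 1$ and $(K,B) = \pm(-1,3)$, which gives type VII.

Finally, suppose that $E$ and $E'$ are odd. Then $U = 0$, $(B,B') = \pm(1,-1)$, and $Q(E,E') \in \{1,3\}$. If $Q(E,E') = 3$, then $E = E' = 1$ and $K = K' = \pm1$, which gives type III or IV. If $Q(E,E') = 1$, then $\Omega = 0$, $K - K' = 2$, and $Q(K,K') = 13$. By symmetry we may take $(E,E',K,K') = (1,-1,3,1)$, so that $h' = -1$. But then $F$ has the value $-k^2 + O(k)$ on $k(k-1)\cdots1(k+1)\cdots(2k)$, a contradiction.
\end{proof}

For the lower coefficients, we need to know when a covariance agrees with its polynomial formula. Consider an ordered pair of terms, each attached to a set of positions with certain bonds. Their \emph{configuration} records the two kinds of terms and how their positions interleave and coincide. The covariance depends only on the configuration.

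\begin{observation}\label{obs:placements}
A configuration with $k$ distinct positions and $j$ distinct bonds can be placed in $\binom{n-j}{k-j}$ ways. Read as a polynomial in $n$, this formula is correct for all $n \ge j$.
\end{observation}

Now let $F$ have one of the seven types. From here on, $\sigma = (\sigma_1,\sigma_2,\sigma_3)$ and $d = (d_1,d_2,d_3)$ are the sums and differences of $F$ on $\symm_3$. Thus $\sigma_k$ is $2c_k$ plus the corresponding sum in Table~\ref{table:types}. Set $\gamma = c_1 + c_3$ and
$$a = \frac{d_2+d_3}2 - \delta, \qquad b = \frac{d_1+d_2}2 - \delta, \qquad w = \frac{d_1+d_3}2, \qquad D = 2\delta + u + e + e' - d_2.$$
Comparing \eqref{eqn:weights} at $n = 3$ with Observation~\ref{obs:three letters} gives
\begin{equation}\label{eqn:dictionary}
x = a - \alpha, \qquad z = b - \beta, \qquad r = x + z + D, \qquad P = d_2 - w - \delta - e - e'.
\end{equation}

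\begin{proposition}\label{prop:equations}
We have $c_1c_3 = 0$. Moreover $c_1 = 0$ in types III, IV, V, and VII, and $c_3 = 0$ in types III, IV, V, and VI. With $\theta = \gamma/2$ in types VI and VII, and $\theta = 0$ otherwise,
\begin{equation}\label{eqn:squares}
\alpha^2 + \beta^2 + (e+e')(d_2 - w - \delta) + \theta = C.
\end{equation}
Finally, at least one of the following holds:
\begin{align}
\alpha &= a \quad\text{and}\quad D^2 - \gamma^2 = (b-\beta)(b + \beta - \alpha - D + \delta - 2u - e),\tag{L}\label{eqn:L}\\
\beta &= b \quad\text{and}\quad D^2 - \gamma^2 = (a-\alpha)(a + \alpha - \beta - D + \delta - 2u - e').\tag{R}\label{eqn:R}
\end{align}
\end{proposition}

\begin{proof}
A configuration has at most four bonds. So Observation~\ref{obs:placements} expresses $\Var F$ by a polynomial for $n \ge 4$, and this must be the Mahonian polynomial. We use its value at $n = 3$, its coefficient of $N^2$, and its value at $N = 0$.

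At $n = 3$, only configurations with four bonds are miscounted. These consist of two terms of $\kappa$ that are disjoint or share a single position. Disjoint terms have covariance zero. Each of the two orders of terms sharing a position is counted $n - 4 = -1$ times instead of $0$ times. Since the polynomial does give $\Var F$ at $n = 3$, their covariance vanishes:
$$-\frac{xz}{12} + \frac{c_1c_3}{20} = 0.$$
Thus $5(2x)(2z) = 3(2c_1)(2c_3)$, and all four factors in parentheses are integers. The values of $F$ on $\symm_3$ are $0,1,1,2,2,3$, so $1 \le \sigma_k \le 5$ and $|2c_k| \le 3$. Hence $c_1c_3 = 0$ and $xz = 0$.

By \eqref{eqn:nets}--\eqref{eqn:nonadjacent}, the coefficient of $N^2$ in $12\Var\Fo$ is $\alpha^2 + \beta^2 + (e+e')P$, plus a constant depending only on the type. In \eqref{eqn:even variance}, the terms of $\kappa$ change $W_i$ only for $i \in \{1,2,n-1,n\}$. Away from the ends, they add $(-c_3,-c_1)$ to $(W_{i,i+1}, W_{i+1,i})$. Everything except these adjacent pairs changes \eqref{eqn:even variance} by $O(N)$. Therefore $\kappa$ adds
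$$\theta = \tfrac1{10}\big(2(B+B')(c_1+c_3) + (K+K')(c_3-c_1)\big)$$
to the coefficient of $N^2$ in $12\Var\Fe$. This proves \eqref{eqn:squares}, with this $\theta$ and some constant $C$ depending only on the type.

We find $C$ by substituting one Mahonian function of each type. In types I--V, take $\delta = 1$ and $s = t = \kappa = 0$. These choices give $\inv$, $\maj$, and the Mahonian statistics \textsc{mak}, \textsc{makl}, and \textsc{mad} of \cite{FZ90,CSZ}. In types VI and VII, take $G_7$ and $G_8$ from the proof of Theorem~\ref{thm:eight}. The results are the values in Table~\ref{table:types}.

It follows that $4\theta$ is an integer. In types I--VII, respectively, $10\theta$ is
$$0, \quad 0, \quad 2(c_3-c_1), \quad 2(c_3-c_1), \quad 12(c_1+c_3), \quad 5c_1+7c_3, \quad 7c_1+5c_3.$$
At most one of the integers $2c_1$ and $2c_3$ is nonzero, and then it is not divisible by $5$. The claims about $c_1$, $c_3$, and $\theta$ follow.

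It remains to evaluate the polynomials at $N = 0$, where $12\Var F$ must give $3$. Substitute $P_1 = x - r - \tilde t$ and $P_2 = z - r - \tilde s$ in \eqref{eqn:nets}--\eqref{eqn:nonadjacent}, and use $xz = 0$. The constant term of $12\Var\Fo$ is
\begin{equation}\label{eqn:odd constant}
3 + 2x(x + \delta + \alpha - \beta - u + r + \tilde s) + 2z(z + \delta + \beta - \alpha - u + r + \tilde t) - 2r^2.
\end{equation}

For $\Fe$, we apply Observation~\ref{obs:placements} at $n = 2$. Configurations with at most two bonds contribute nothing, and this covers every pair of one-dash terms. By \eqref{eqn:median covariances}, the pairs of terms of $\kappa$ contribute $\frac23\gamma^2N - \frac16\gamma^2(N-1)$ to $\Var\Fe$.

Mixed pairs occur only in types VI and VII, since in the other types either $\mu = \mu' = 0$ or all $c_k$ vanish. In these two types $\mu' = 0$. So consider overlapping triples $(i,j,j+1)$ and $(k,k+1,k+2)$ with three distinct bonds. There are four positions if $j = k+2$ and $i \in \{k,k+1\}$, and these configurations are counted $-1$ times. There are five positions if $j = k+2$ and $i < k$, if $j+1 = k$, or if $k \le i \le k+2 < j$, and these are counted once. By \eqref{eqn:median covariances}, the total is
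$$-\frac{\mu_2c_3}4 + \frac{\mu_2c_3 + \mu_3c_1 + \mu_1(c_1+c_2+c_3)}{20}.$$
This is zero, because $\mu_3 = c_3 = 0$ in type VI and $\mu_2 = c_1 = 0$ in type VII.

Hence the constant term of $12\Var\Fe$ is $2\gamma^2$, and \eqref{eqn:odd constant} equals $3 - 2\gamma^2$. If $x = 0$, substituting \eqref{eqn:dictionary} and $\tilde t = \beta - u - e$ gives \eqref{eqn:L}. If $z = 0$, we obtain \eqref{eqn:R} in the same way.
\end{proof}

\section{Classifying Mahonian $3$-functions}\label{sec:classification}

A function of a given type is determined by $\delta$, $\alpha$, $\beta$, and its values on $\symm_3$. By \eqref{eqn:dictionary}, it is standard exactly when $\alpha = a$, $\beta = b$, and $D = \gamma = 0$. Splitting $0,1,1,2,2,3$ into three pairs gives the possibilities on $\symm_3$.

\begin{observation}\label{obs:pairs}
Up to a simultaneous permutation of the three indices, $\sigma$ and $(|d_1|,|d_2|,|d_3|)$ form one of the following columns.
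$$\begin{array}{c|cccccc}
\sigma & (3,3,3) & (3,2,4) & (3,2,4) & (3,1,5) & (1,4,4) & (5,2,2)\\ \hline
|d| & (3,1,1) & (3,0,0) & (1,2,2) & (1,1,1) & (1,2,0) & (1,2,0)
\end{array}$$
\end{observation}

For each choice of $\delta$, $\sigma$, and $d$, condition \eqref{eqn:L} prescribes $\alpha$. Equation~\eqref{eqn:squares} then prescribes $\beta^2$, which must be compatible with the form of $\beta$ in Table~\ref{table:types}. The second half of \eqref{eqn:L} is a final test. Condition \eqref{eqn:R} is treated in the same way.

\begin{proposition}\label{prop:candidates}
Every nonstandard Mahonian $3$-function lies in the symmetry class of one of $F_1, \ldots, F_8$, or of one of the sixteen functions in Table~\ref{table:spurious}.
\end{proposition}

\begin{proof}
We may assume that $F$ has one of the seven types. In types I, III, and IV, passing to $\overline F^{\mathrm r}$ preserves the type and exchanges \eqref{eqn:L} with \eqref{eqn:R}. In those types we assume \eqref{eqn:L}.

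\emph{Type I.} Equation~\eqref{eqn:squares} gives $\alpha,\beta \in \{\pm1\}$. One of $\sigma_1$ and $\sigma_3$ is $3$, and $d_2 + d_3 = 2(\alpha+\delta)$ is even. So either $|d|$ is a rearrangement of $(3,1,1)$ and $\gamma = 0$, or $|d|$ is $(1,2,2)$ or $(3,0,0)$ and $|\gamma| = \hf$, or $|d| = (1,1,1)$ and $|\gamma| = 1$. With $k = \delta - \alpha - 2$ and $D = 2\delta + 1 - d_2$, condition \eqref{eqn:L} reads
$$(d_1 + 1 + k - 2D)^2 - (2\beta + k - D)^2 = 4D^2 - 4\gamma^2.$$
If $\alpha = \delta$, then $d_1 = \pm1$ and $D \in \{0,1,2\}$. If $\alpha = -\delta$, then $d_3 = -d_2$ and $|d_2| \le 2$. Substituting these values gives the following solutions.
$$\begin{array}{ccc|c|l}
\delta & \alpha & \beta & d & \\ \hline
1 & 1 & 1 & (1,3,1) & \text{standard}\\
1 & 1 & 1 & (1,2,2) & F_2\\
-1 & -1 & 1 & (1,-1,-3) & \text{standard}\\
-1 & -1 & 1 & (1,-2,-2) & F_4\\
-1 & 1 & -1 & (-3,-1,1) & \text{standard}\\
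-1 & 1 & 1 & (3,0,0) & F_3\\
-1 & 1 & 1 & (3,1,-1) & F_1\\
1 & -1 & 1 & (-1,2,-2) & \text{Table~\ref{table:spurious}, row 1}\\
1 & -1 & 1 & (-1,-1,1) & \text{Table~\ref{table:spurious}, rows 2 and 3}\\
1 & -1 & -1 & (-3,-1,1) & \text{Table~\ref{table:spurious}, row 4}
\end{array}$$
The last column identifies $F$ up to the symmetry $F \mapsto \overline F^{\mathrm c}$, which fixes the other columns and replaces each $\sigma_k$ by $6 - \sigma_k$.

\emph{Type II.} Here $\alpha^2 + \beta^2 = 3 + \delta + w - d_2$, so $w$ is an integer. As $\sigma_1$ or $\sigma_3$ is $3$, all $d_k$ are odd. Thus $D$ is even and $\gamma \in \{0,\pm1\}$. The same equation shows that $x + z = w + d_2 - 2\delta - \alpha - \beta$ is even. So the right side of \eqref{eqn:L} or \eqref{eqn:R} is even, and $\gamma = 0$.

Put $k = F(123) - F(12) = (2 + \delta - d_2)/2$. On the permutations
$$12\cdots n, \qquad n12\cdots(n-1), \qquad 23\cdots n1, \qquad n23\cdots(n-1)1,$$
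the ratio $F/n$ tends to $k$, $k+\alpha$, $k+\beta$, and $k+\alpha+\beta$. These four numbers must be nonnegative.

Suppose that \eqref{eqn:L} holds. If $\beta = b$, then $D = 0$ and $F$ is standard. Otherwise, \eqref{eqn:squares} and the four inequalities leave nine possibilities. We list each with the value $\eta$ of $2u+e$ that \eqref{eqn:L} would require.
$$\begin{array}{c|c|c|c}
\delta & d & (\alpha,\beta) & \eta\\ \hline
1 & (1,1,3) & (1,2) & 2\\
1 & (-3,1,-1) & (-1,0) & 0\\
1 & (1,-3,1) & (-2,2) & 6\\
-1 & (1,1,-3) & (0,0) & 1\\
-1 & (3,1,-1) & (1,1) & 2
\end{array}
\qquad
\begin{array}{c|c|c|c}
\delta & d & (\alpha,\beta) & \eta\\ \hline
-1 & (1,-1,3) & (2,-1) & -3\\
-1 & (-3,-1,-1) & (0,1) & -1\\
-1 & (-3,-1,1) & (1,1) & -2\\
-1 & (1,-3,-1) & (-1,2) & 2\\
\multicolumn{4}{c}{}
\end{array}$$
Since $2u + e = 1$, only one survives, and it is $F_5$. For \eqref{eqn:R}, the list is the same after exchanging $\alpha$ with $\beta$ and $d_1$ with $d_3$. Now we need $\eta = 2u + e' = 0$, and the survivor is $F_6$.

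\emph{Type III.} All $d_k$ are odd, so $D$ is even. Condition \eqref{eqn:L} says that $D^2$ is the integer $z$ times half an odd integer, and hence $8$ divides $z$. But $|b| \le 3$, and $|\beta| \le 3$ by \eqref{eqn:squares}. Therefore $z = D = 0$, and $F$ is standard.

\emph{Type IV.} Here $\gamma = 0$, and $d$ is $(0,\pm3,0)$ or $(\pm2,\pm1,\pm2)$, with independent signs. The number $\beta^2 = \frac52 + \delta + w - d_2 - a^2$ must be the square of half an odd integer. Table~\ref{table:IV and VII} lists the cases in which it is, together with both sides of \eqref{eqn:L}. The only nonstandard solution is row 5 of Table~\ref{table:spurious}.

\emph{Type V.} Here $\gamma = 0$, $\alpha = \pm\hf$, and $\beta = \pm1$, and $d$ is $(\pm2,\pm2,\pm1)$ or $(0,0,\pm3)$. Passing to $F^{\mathrm c}$ if necessary, we take $\delta = 1$, so that $D = 2 - d_2$.

If $d_2 = -2$, then $\alpha \neq a$. Condition \eqref{eqn:R} needs $d_1 = 2$, and its right side is then at most $12 < D^2$. If $d_2 = 0$, then $D^2 = 4$, while the right sides of \eqref{eqn:L} and \eqref{eqn:R} can only be $0$, $3$, or $6$. So $d_2 = 2$, $|a| = \hf$, and $|b| = 1$. Now \eqref{eqn:L} gives $(b-\beta)(1-\alpha) = 0$, which makes $F$ standard. Condition \eqref{eqn:R} gives $(a-\alpha)(1-\beta) = 0$. Its nonstandard solutions have $d = (2,2,\pm1)$, $\alpha = -a$, and $\beta = 1$. These are rows 6 and 7 of Table~\ref{table:spurious}.

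\emph{Type VI.} Here $\sigma = (4+2\gamma, 2-2\gamma, 3)$, the number $\alpha$ is half an odd integer, and $\beta$ is an integer. Equation~\eqref{eqn:squares} reads
\begin{equation}\label{eqn:VI and VII}
2(\alpha^2 + \beta^2) = 3 + \delta + w - d_2 - \gamma.
\end{equation}
Table~\ref{table:VI} lists all of its solutions with $\beta = b$ or $\alpha = a$. Seven nonstandard solutions pass the final test. The first is $F_7$, and the others are rows 8--13 of Table~\ref{table:spurious}.

\emph{Type VII.} Here $\sigma = (4, 3-2\gamma, 2+2\gamma)$, both $\alpha$ and $\beta$ are halves of odd integers, and \eqref{eqn:VI and VII} holds again. Its left side is $1$ modulo $4$, so $d$ and $\gamma$ determine $\delta$. Table~\ref{table:IV and VII} lists the solutions with $\alpha = a$. Four nonstandard solutions satisfy \eqref{eqn:L}. The first is $F_8$, and the others are rows 14--16 of Table~\ref{table:spurious}.

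If $\beta = b$, then $d_1 + d_2$ is odd, so $\gamma \in \{0,1\}$. The solutions of \eqref{eqn:VI and VII} are then obtained from the twelve rows with $\gamma \in \{0,1\}$ by exchanging $\alpha$ with $\beta$ and $d_1$ with $d_3$. In the notation of the original row, the right side of \eqref{eqn:R} exceeds the tabulated right side by $(b-\beta)/2$. It equals $D^2 - \gamma^2$ only in the two standard cases.
\end{proof}

\begin{table}[htbp]
\small
$\begin{array}{c|r|c|c|c|c|cc}
\text{type} & \delta & d & \gamma & |\beta| & D^2-\gamma^2 & \beta > 0 & \beta < 0\\ \hline
\text{IV} & 1 & (0,3,0) & 0 & 1/2 & 0 & 0^\circ & 0^*\\
 & 1 & (0,-3,0) & 0 & 1/2 & 36 & 15 & 12\\
 & 1 & (-2,1,2) & 0 & 3/2 & 4 & 6 & 0\\
 & 1 & (2,1,-2) & 0 & 1/2 & 4 & 0 & 0\\
 & 1 & (2,-1,2) & 0 & 5/2 & 16 & 3 & -12\\
 & -1 & (2,1,-2) & 0 & 1/2 & 4 & 6 & 6\\
 & -1 & (2,-1,2) & 0 & 3/2 & 0 & 0^\circ & -9\\
 & -1 & (-2,-1,2) & 0 & 1/2 & 0 & 3 & 0^\circ\\
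 & -1 & (2,-1,-2) & 0 & 3/2 & 0 & 0^\circ & -3\\
 & -1 & (-2,-1,-2) & 0 & 1/2 & 0 & 1 & 0^\circ\\ \hline
\text{VII} & 1 & (0,3,0) & 0 & 1/2 & 0 & 0^\circ & -1\\
 & 1 & (2,1,2) & 0 & 3/2 & 4 & 1 & -8\\
 & 1 & (-2,-1,2) & 0 & 3/2 & 16 & 20 & 8\\
 & -1 & (0,-3,0) & 0 & 3/2 & 4 & 6 & -6\\
 & -1 & (2,-1,2) & 0 & 1/2 & 0 & -2 & -6\\
 & -1 & (2,1,-2) & 0 & 1/2 & 4 & 4^* & 3\\
 & -1 & (-2,-1,-2) & 0 & 1/2 & 0 & 2 & 0^\circ\\
 & 1 & (0,0,3) & 1/2 & 3/2 & 35/4 & 35/4^* & -13/4\\
 & 1 & (-2,2,1) & 1/2 & 1/2 & 3/4 & 15/4 & 7/4\\
 & 1 & (-2,-2,1) & 1/2 & 1/2 & 99/4 & 91/4 & 75/4\\
 & -1 & (2,-2,1) & 1/2 & 3/2 & 3/4 & 3/4^* & -45/4\\
 & 1 & (2,0,-1) & -1/2 & 1/2 & 35/4 & 3/4 & -5/4\\
 & -1 & (-2,0,-1) & -1/2 & 1/2 & 3/4 & 3/4^* & -5/4\\
 & -1 & (0,-2,1) & -1/2 & 3/2 & 3/4 & 15/4 & -33/4\\
 & 1 & (2,-1,0) & 1 & 1/2 & 15 & 3 & 0\\
 & 1 & (0,-1,2) & 1 & 3/2 & 15 & 12 & 0\\
 & 1 & (-2,1,0) & 1 & 1/2 & 3 & 6 & 4\\
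 & -1 & (-2,-1,0) & 1 & 1/2 & -1 & 3 & 0\\
 & -1 & (0,-1,-2) & 1 & 1/2 & -1 & 0 & -2
\end{array}$
\medskip
\caption{Solutions of \eqref{eqn:squares} with $\alpha = a$ in types IV and VII. The last two columns give the right side of \eqref{eqn:L}. Equality is marked by $\circ$ if the function is standard, and by $*$ if it is not.}\label{table:IV and VII}
\end{table}

\begin{table}[htbp]
\small
$\begin{array}{c|r|c|c|c|c|cc}
\text{test} & \delta & d & \gamma & |\xi| & D^2-\gamma^2 & \xi \ge 0 & \xi \le 0\\ \hline
\text{(R)} & 1 & (2,2,-1) & 0 & 1/2 & 0 & -1 & 0^\circ\\
 & 1 & (-2,2,1) & -1 & 1/2 & -1 & 0 & 3\\
 & 1 & (2,-2,-1) & 0 & 3/2 & 16 & 8 & 5\\
 & 1 & (0,0,-3) & 0 & 1/2 & 4 & 3 & 4^*\\
 & 1 & (0,0,3) & -1 & 3/2 & 3 & -3 & 0\\
 & 1 & (1,1,-1) & -3/2 & 3/2 & -5/4 & -15/4 & -3/4\\
 & 1 & (-1,1,1) & 1/2 & 1/2 & 3/4 & -5/4 & 3/4^*\\
 & 1 & (1,-1,-1) & -3/2 & 3/2 & 27/4 & 7/4 & 7/4\\
 & 1 & (1,3,1) & -1/2 & 1/2 & 3/4 & 7/4 & 15/4\\
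 & 1 & (-1,3,-1) & -1/2 & 1/2 & 3/4 & -7/4 & 5/4\\
 & 1 & (1,-3,1) & -1/2 & 1/2 & 99/4 & 25/4 & 21/4\\
 & -1 & (2,-2,1) & -1 & 3/2 & -1 & -1^* & -4\\
 & -1 & (-2,-2,-1) & 0 & 1/2 & 0 & -1 & 0^\circ\\
 & -1 & (-1,1,3) & -1/2 & 1/2 & 35/4 & 55/4 & 63/4\\
 & -1 & (-1,1,1) & -3/2 & 1/2 & 27/4 & 27/4^* & 35/4\\
 & -1 & (1,-1,-3) & -1/2 & 1/2 & 3/4 & 3/4^* & 3/4^*\\
 & -1 & (1,-1,-1) & 1/2 & 1/2 & 3/4 & -1/4 & -1/4\\
 & -1 & (-1,-1,3) & -1/2 & 3/2 & 3/4 & 9/4 & 21/4\\
 & -1 & (-1,-1,1) & -3/2 & 3/2 & -5/4 & -7/4 & 5/4\\
 & -1 & (-3,1,1) & -1/2 & 1/2 & 35/4 & 33/4 & 45/4\\
 & -1 & (-3,-1,1) & -1/2 & 1/2 & 3/4 & 7/4 & 15/4\\ \hline
\text{(L)} & 1 & (-2,2,1) & -1 & 1 & -1 & -2 & 0\\
 & 1 & (2,2,-1) & 0 & 1 & 0 & 0^\circ & 4\\
 & 1 & (-2,2,-1) & 0 & 0 & 0 & -1 & -1\\
 & 1 & (-2,-2,1) & -1 & 1 & 15 & 12 & 10\\
 & -1 & (-2,-2,-1) & 0 & 1 & 0 & 0^* & 0^\circ\\
 & -1 & (0,0,-3) & 0 & 0 & 4 & 3 & 3
\end{array}$
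\medskip
\caption{Type VI. The remaining unknown $\xi$ is $\alpha$ for \eqref{eqn:R} and $\beta$ for \eqref{eqn:L}. The last two columns give the right side of the test, marked as in Table~\ref{table:IV and VII}.}\label{table:VI}
\end{table}

\begin{table}[htbp]
\small
$\begin{array}{r|c|r|c|c|l|r}
 & \text{type} & \delta & (s,t) & \text{values on } \symm_3 & \text{witnesses} & F\\ \hline
1 & \text{I} & 1 & (-2,0) & 0,3,2,1,1,2 & 1234,\ 4123 & 0\\
2 & \text{I} & 1 & (-2,0) & 1,2,2,1,3,0 & 1342,\ 2143,\ 3124,\ 3241,\ 3412,\ 4132 & 4\\
3 & \text{I} & 1 & (-2,0) & 1,1,3,2,2,0 & 1423,\ 2134,\ 2143,\ 2314,\ 2341,\ 3412 & 4\\
4 & \text{I} & 1 & (-2,-2) & 2,1,3,0,2,1 & (10)325476981 & -1\\
5 & \text{IV} & 1 & (0,-1) & 0,2,1,1,2,3 & 1234,\ 2341 & 0\\
6 & \text{V} & 1 & (-1,0) & 0,1,1,3,2,2 & 34251,\ 35241 & 10\\
7 & \text{V} & 1 & (0,0) & 0,2,1,3,1,2 & 3142,\ 3241 & 6\\
8 & \text{VI} & 1 & (0,-2) & 0,1,3,2,2,1 & 2143,\ 2413,\ 3214,\ 3241 & 5\\
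9 & \text{VI} & -1 & (2,0) & 3,1,0,2,2,1 & 2341,\ 4123 & 6\\
10 & \text{VI} & -1 & (1,0) & 2,1,1,0,2,3 & 2431,\ 4321 & 6\\
11 & \text{VI} & -1 & (1,0) & 2,3,1,2,0,1 & 2431,\ 3142 & 6\\
12 & \text{VI} & -1 & (0,0) & 2,3,1,2,0,1 & 1243,\ 1432,\ 2341,\ 3142 & 5\\
13 & \text{VI} & -1 & (0,0) & 2,2,3,1,1,0 & 425361,\ 435162 & 15\\
14 & \text{VII} & 1 & (0,0) & 1,0,2,2,3,1 & 3241,\ 4231 & 6\\
15 & \text{VII} & -1 & (0,0) & 2,1,1,3,2,0 & 1432,\ 2143,\ 3214,\ 4321 & 1\\
16 & \text{VII} & -1 & (0,-1) & 2,1,3,1,0,2 & 1423,\ 3412,\ 4123,\ 4132 & 1
\end{array}$
\medskip
\caption{The remaining candidates. Values on $\symm_3$ are listed in the order $123$, $132$, $213$, $231$, $312$, $321$. The last column is the common value of the function on the witnesses.}\label{table:spurious}
\end{table}

The sixteen extra candidates are eliminated by direct evaluation.

\begin{lemma}\label{lem:spurious}
No function in Table~\ref{table:spurious} is Mahonian.
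\end{lemma}

\begin{proof}
A Mahonian statistic is nonnegative, and it takes the value $\binom n2$ exactly once on $\symm_n$. On $\symm_4$, it takes the values $0, \ldots, 6$ with multiplicities $1,3,5,6,5,3,1$. In each row, the witnesses violate one of these conditions.

The values on $\symm_4$ can be read off from \eqref{eqn:second difference}. The three functions with longer witnesses, in rows 4, 6, and 13, are
\begin{gather*}
\inv - 2\varphi - 2\lambda + 2\p{123} - 2\p{132} + 2\p{312} - 2\p{321},\\
\des + 2\p{2-31} + \p{13-2} + \p{312} - \p{132}, \quad\text{and}\\
\asc + \p{1-32} + 2\p{2-31} + 2\p{213} - 2\p{231},
\end{gather*}
and counting occurrences gives the stated values.
\end{proof}

We can now complete the classification.

\begin{theorem}\label{thm:main}
A nonstandard $3$-function is Mahonian if and only if it lies in the symmetry class of one of the statistics $F_1, \ldots, F_8$ of Definition~\ref{defn:eight}. These eight classes contain $52$ functions, all nonstandard. Consequently, there are exactly $182$ Mahonian $3$-functions.
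\end{theorem}

\begin{proof}
The first statement combines Theorem~\ref{thm:eight}, Proposition~\ref{prop:candidates}, and Lemma~\ref{lem:spurious}.

Each of the three generating symmetries negates $\delta$, $u$, and $d_2$. So $(\delta u, \delta d_2)$ is constant on a symmetry class. For $F_1, \ldots, F_8$ this pair is
$$(-1,-1),\ \ (1,2),\ \ (-1,0),\ \ (-1,2),\ \ (0,-1),\ \ (0,1),\ \ (-\hf,0),\ \ (-\hf,-1),$$
and hence the eight classes are distinct.

For each $F_k$, exactly one of $x$ and $z$ is nonzero. In particular $\kappa \neq 0$, so the class consists of nonstandard functions. A symmetry involving reversal exchanges $|x|$ and $|z|$, and therefore does not fix $F_k$. Passing to $F_k^{\mathrm c}$ or to $\overline{F_k}$ changes $\delta$. The one remaining nontrivial symmetry, $F \mapsto \overline F^{\mathrm c}$, fixes $F$ exactly when $\Fe = 0$. This holds for $F_1$, $F_5$, and $F_6$. It fails for the other five, which have $\sigma \neq (3,3,3)$.

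Thus the classes contain $3\cdot4 + 5\cdot8 = 52$ functions. Adding the $130$ standard functions given by Theorem~\ref{thm:65} yields $182$.
\end{proof}

\section{Further questions}

The Mahonian $4$-functions remain unclassified. The search in \cite{BS26} leaves $1327$ candidate classes even with nonnegative coefficients, and it would be interesting to know how many types the analogue of \eqref{eqn:twenty} allows. One could also enlarge the space of $3$-functions by admitting patterns anchored at an end of the permutation, which we have not done here. Finally, the proof of Lemma~\ref{lem:involution} relies on cancellation. A direct bijection carrying $\inv$ to $\inv + \p{123} - \p{132}$ might reveal which other statistics can be carried along with it.

\end{document}
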